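\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aff}{\mathrm{Aff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Prescribed divisible points and\\ AVKF fields that are not TKND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoshi, Mochizuki and Tsujimura proved anabelian theorems over fields satisfying two conditions.
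The first, AVKF, forbids divisible points on abelian varieties.
The second, TKND, limits the field generated by the divisible points of $\Gm$.
We show that the first condition does not imply the second:
there is an AVKF subfield of $\Qb$ each of whose finite extensions is generated by its divisible elements.
More generally, we show that the divisible points of all abelian varieties and tori can be prescribed simultaneously.
Every family of saturated subgroups which is stable under homomorphisms and under the Galois group of a number field
occurs, up to torsion, over a field with absolute Galois group $\hat{\Z}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Many reconstruction arguments in anabelian geometry recover a function or a rational point from its Kummer class.
For a semi-abelian variety $G$ over a field $L$ of characteristic zero, the kernel of the Kummer map is
$$
G(L)_{\dv}=\bigcap_{n\ge 1}nG(L).
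$$
Mochizuki \cite{Moc15} calls a field $K$ {\it Kummer-faithful} if this group vanishes for all finite extensions $L/K$ and all $G$ over $L$.
Versions of the Grothendieck conjecture over such fields were obtained by Hoshi \cite{Hos17}.

Fields such as $\Q^{\mathrm{ab}}$ are not Kummer-faithful.
To include them, Hoshi, Mochizuki and Tsujimura \cite[Section 6]{HMT20} treated abelian varieties and tori separately.
The field $K$ is {\it AVKF} if the above vanishing holds for abelian varieties.
It is {\it TKND} (torally Kummer-nondegenerate) if $\overline{K}$ has infinite degree over the field
$$
K_{\dv}:=\bigcup_{L/K\ \mathrm{finite}}\Q\bigl((L^{\times})_{\dv}\bigr).
$$
Over fields with both properties they proved a Grothendieck conjecture-type theorem for configuration spaces.

Since TKND excludes only an extreme degeneration of Kummer theory, one would like to know whether it is automatic for AVKF fields.
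The earlier examples point in that direction.
Tsujimura \cite{Tsu22} constructed AVKF fields containing divisible elements of infinite order, and these fields are TKND.
Murotani and Ozeki \cite{MO25} showed that a number field remains AVKF after all roots of all its elements are adjoined,
and the resulting field is again TKND (see Proposition \ref{galois}).
For algebraic extensions of $\Q_p$, Ozeki \cite[Proposition 3.1]{Oze25} used Tate curves to show that AVKF implies Kummer-faithful, hence TKND.
To our knowledge, the general implication has remained undecided.
We show that it is false.

\begin{theorem}[A special case of Corollary \ref{units}]
\label{A}
There is a subfield $K$ of $\Qb$ with absolute Galois group $\hat{\Z}$ such that the following hold for every finite extension $L/K$.
\begin{itemize}
\item[{\rm (1)}] $A(L)_{\dv}=0$ for every abelian variety $A$ over $L$.
\item[{\rm (2)}] $L^{\times}=\mu(L)\times (L^{\times})_{\dv}$, and $L=\Q((L^{\times})_{\dv})$.
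\end{itemize}
In particular, $K$ is AVKF and $K_{\dv}=\Qb$, so $K$ is not TKND.
\end{theorem}

This is an instance of a realization theorem.
We say that a semi-abelian variety is {\it of product type} if it is the product of an abelian variety and a torus.
A {\it divisibility datum over a number field $F$} assigns a saturated subgroup $D(G)\subset G(\Qb)$ to each $G$ of product type over $\Qb$,
compatibly with homomorphisms and with conjugation by $G_F$; see Definition \ref{datum}.
We write $K_{\sigma}$ for the fixed field of $\sigma\in G_{\Q}$.

\begin{theorem}
\label{B}
Let $D$ be a divisibility datum over a number field $F$.
Every non-empty open subset of $G_F$ contains an element $\sigma$ such that $G_{K_{\sigma}}\simeq\hat{\Z}$
and the following hold for every finite extension $L/K_{\sigma}$ and every $G$ of product type over $L$.
\begin{itemize}
\item[{\rm (1)}] $G(L)[\ell^{\infty}]$ is finite for every prime $\ell$.
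\item[{\rm (2)}] $G(L)_{\tor}\oplus G(L)_{\dv}=G(L)\cap D(G)$.
\end{itemize}
\end{theorem}

Thus non-isogenous simple varieties impose no conditions on each other beyond those coming from conjugation.

\begin{corollary}
\label{C}
Let $\mathcal{I}$ be the set of isogeny classes over $\Qb$ of simple abelian varieties and of $\Gm$,
and let $\mathcal{S}\subset\mathcal{I}$ be stable under $G_F$.
There is an algebraic extension $K/F$ such that, for every finite extension $L/K$ and every $G$ of product type over $L$,
the following hold.
\begin{itemize}
\item[{\rm (1)}] If no geometric simple factor of $G$ lies in $\mathcal{S}$, then $G(L)_{\dv}=0$.
\item[{\rm (2)}] If all geometric simple factors of $G$ lie in $\mathcal{S}$, then $G(L)=G(L)_{\tor}\oplus G(L)_{\dv}$.
\end{itemize}
\end{corollary}

For Galois extensions of a number field, Ozeki and Taguchi \cite[Proposition 2.4]{OT22} showed that
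the finiteness in Theorem \ref{B} (1) is equivalent to Kummer-faithfulness.
An example for $\Gm$ in \cite[Section 2]{Oze25} shows that the Galois hypothesis is needed.
By Theorem \ref{B}, without that hypothesis this finiteness is compatible with every divisibility datum.

The work closest to ours in method concerns Haar-random automorphisms.
Jarden and Petersen \cite{JP22} proved that the fixed field of two or more random elements of $G_F$ is almost surely AVKF.
Asayama \cite{Asa26} proved that $K_{\sigma}$ is Kummer-faithful for almost all $\sigma\in G_F$.
His theorem contains the case of Theorem \ref{B} in which every $D(G)$ is the torsion subgroup,
and it shows that in all other cases the elements we seek form a set of measure zero.
As in \cite{Asa26}, we use Ribet's Kummer theory and the independence of $\ell$-adic representations.
We also use homotheties to produce the eigenvalue $1$ in a given coset, in the spirit of Zywina \cite{Zyw16}.

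Our construction rests on the fact that if $G(K_{\sigma})$ has finite torsion, then each of its points has a divisible multiple.
We obtain $\sigma$ as a limit of automorphisms having finite torsion on larger and larger varieties.
The main step, Proposition \ref{key}, destroys the divisibility of one point by a change at a single prime,
while preserving that of any point of which it is independent.

\vspace{5mm}
\noindent
{\bf Notation.}
Algebraic extensions of $\Q$ are taken inside a fixed algebraic closure $\Qb$.
For such a field $k$ we put $G_k=\Gal(\Qb/k)$, and $\mu(k)$ is its group of roots of unity.
The letter $\ell$ denotes a prime, and ``almost all $\ell$'' means all but finitely many.
We write $T_{\ell}G$ for the Tate module of a semi-abelian variety $G$, and $V_{\ell}G=T_{\ell}G\otimes\Q$.

\section{General theory for divisible points}

In this section we define divisibility data and translate divisibility over $K_{\sigma}$ into a fixed point condition.
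An element of an abelian group $N$ is {\it divisible} if it lies in $N_{\dv}=\bigcap_n nN$,
and {\it $\ell$-divisible} if it lies in $\bigcap_n\ell^nN$.
By B\'ezout's identity, an element that is $\ell$-divisible for all $\ell$ is divisible.
A subgroup $N'\subset N$ is {\it saturated} if $N/N'$ is torsion-free.

\begin{definition}
\label{datum}
Let $F\subset\Qb$ be a subfield.
A {\it divisibility datum over $F$} consists of a saturated subgroup $D(G)\subset G(\Qb)$ for each $G$ of product type over $\Qb$, such that
\begin{itemize}
\item[(a)] $f(D(G))\subset D(G')$ for every homomorphism $f\colon G\to G'$, and
\item[(b)] $g(D(G))=D({}^gG)$ for every $g\in G_F$, where ${}^gG$ is the conjugate variety.
\end{itemize}
For $G$ over a subfield of $\Qb$ we put $D(G)=D(G_{\Qb})$.
\end{definition}

Condition (a) implies $D(G\times G')=D(G)\times D(G')$.

\begin{remark}
\label{generate}
(1) For any $K\subset\Qb$, the points having a positive multiple that is divisible over some finite extension of $K$
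form a divisibility datum over $K$.

(2) Let $\Sigma$ be a $G_F$-stable collection of pairs $(G',P)$ with $G'$ of product type and $P\in G'(\Qb)$.
Let $D(G)$ consist of the points having a positive multiple in the subgroup generated by the $f(P)$,
where $(G',P)\in\Sigma$ and $f\colon G'\to G$ is a homomorphism.
This is a divisibility datum over $F$, which we call the datum {\it generated by} $\Sigma$.
\end{remark}

We shall use two standard facts on a product $G=A\times T$ of an abelian variety and a torus.
Every connected algebraic subgroup of $G$ is the product of an abelian subvariety of $A$ and a subtorus of $T$.
Moreover, if $H$ is of product type and $p\colon H\to G$ has finite kernel, then by complete reducibility
there is a homomorphism $q\colon G\to H$ such that $q\circ p$ is multiplication by a positive integer.

\begin{lemma}
\label{group}
Let $N$ be an abelian group such that $N[\ell^{\infty}]$ is finite for every $\ell$.
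Then $N_{\tor}\cap N_{\dv}=0$, and $N_{\tor}\oplus N_{\dv}$ is the set of elements having a positive multiple in $N_{\dv}$.
\end{lemma}

\begin{proof}
A torsion element of $N_{\dv}$ is divisible in $N_{\tor}=\bigoplus_{\ell}N[\ell^{\infty}]$, hence zero.
Suppose that $mx\in N_{\dv}$ with $m\ge1$.
The sets $\{y\in n!N\mid my=mx\}$ are finite, non-empty and decreasing in $n$, so they have a common element $y$.
Then $y\in N_{\dv}$ and $x-y\in N_{\tor}$.
The other inclusion is clear.
\end{proof}

Let $G$ be a semi-abelian variety over a number field $k$.
For $R\in G(\Qb)$ we put
$$
X_{\ell}(R):=\{(x_n)_{n\ge0}\mid x_n\in G(\Qb),\ x_0=R,\ \ell x_{n+1}=x_n\}.
$$
This is a torsor under $T_{\ell}G$.
After the choice of an origin, its group $\Aff(X_{\ell}(R))$ of affine automorphisms consists of the maps $x\mapsto ax+b$,
with {\it linear part} $a\in \mathrm{GL}(T_{\ell}G)$ and $b\in T_{\ell}G$.
It is a closed subgroup of $\mathrm{GL}_{r+1}(\Z_{\ell})$, where $r$ is the rank of $T_{\ell}G$.
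If $R\in G(k)$, the Galois action gives a continuous homomorphism
\begin{equation}
\label{rho}
\rho_{\ell}\colon G_k\to\Aff(X_{\ell}(R)).
\end{equation}

\begin{lemma}
\label{cyclic}
Let $\sigma\in G_k$ and $d_{\ell}=\det(\sigma-1\mid T_{\ell}G)$.
\begin{itemize}
\item[{\rm (1)}] A point $R\in G(K_{\sigma})$ is $\ell$-divisible in $G(K_{\sigma})$ if and only if $\sigma$ has a fixed point in $X_{\ell}(R)$.
\item[{\rm (2)}] $G(K_{\sigma})[\ell^{\infty}]$ is finite if and only if $d_{\ell}\ne0$, and is zero if and only if $d_{\ell}\in\Z_{\ell}^{\times}$.
\item[{\rm (3)}] If $G(K_{\sigma})_{\tor}$ is finite of order $m$, then $mG(K_{\sigma})\subset G(K_{\sigma})_{\dv}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The fixed points form the inverse limit of the finite sets $\{x\in G(K_{\sigma})\mid \ell^nx=R\}$.
This limit is non-empty exactly when all these sets are.

(2) The group in question is the kernel of $\sigma-1$ on $V_{\ell}G/T_{\ell}G$.
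It is infinite if $d_{\ell}=0$.
Otherwise the snake lemma identifies it with $C_{\ell}:=T_{\ell}G/(\sigma-1)T_{\ell}G$.

(3) For $R\in G(K_{\sigma})$ and $x\in X_{\ell}(R)$, the class of $\sigma x-x$ in $C_{\ell}$ does not depend on $x$.
It is additive in $R$, and it vanishes exactly when $\sigma$ has a fixed point in $X_{\ell}(R)$.
By the proof of (2), $m$ kills every $C_{\ell}$.
Hence $mR$ is $\ell$-divisible for all $\ell$ by (1).
\end{proof}

\begin{lemma}
\label{top}
Let $R\in G(k)$.
\begin{itemize}
\item[{\rm (1)}] The set of $\sigma\in G_k$ for which $R$ is divisible in $G(K_{\sigma})$ is closed.
\item[{\rm (2)}] For each $\ell$, the set of $\sigma\in G_k$ for which $G(K_{\sigma})[\ell^{\infty}]$ is finite is open.
\item[{\rm (3)}] The set of elements of $\Aff(X_{\ell}(R))$ having exactly one fixed point is open.
\end{itemize}
\end{lemma}

\begin{proof}
For each $n$, the condition $R\in nG(K_{\sigma})$ depends only on the action of $\sigma$ on a finite set. This gives (1).
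Assertion (2) follows from Lemma \ref{cyclic} (2).

For (3), put $T=T_{\ell}G$.
Let $\gamma$ have exactly one fixed point, and take that point as the origin.
Then $\gamma(x)=ax$ with $a-1$ injective, so $\ell^eT\subset(a-1)T$ for some $e$.
Let $\gamma'(x)=a'x+b'$ with $a'\equiv a$ and $b'\equiv0$ modulo $\ell^{e+1}$.
We have $\ell^eT\subset(a'-1)T+\ell^{e+1}T$, and so $\ell^eT\subset(a'-1)T$ by Nakayama's lemma.
Thus $a'-1$ is injective and $b'\in(a'-1)T$, which means that $\gamma'$ has exactly one fixed point.
\end{proof}

\section{Divisibility over fixed fields of automorphisms}

\subsection{The Galois action on division points}

We need three known theorems.

\begin{theorem}
\label{known}
Let $k$ be a number field.
\begin{itemize}
\item[{\rm (1)}] {\rm (Serre \cite[Th\'eor\`eme 1]{Ser13})}
Let $\rho_{\ell}\colon G_k\to \mathrm{GL}_n(\Z_{\ell})$ be continuous homomorphisms, one for each $\ell$, with $n$ fixed.
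Assume that there is a finite set $S$ of places such that, for every finite place $v\nmid\ell$,
the image under $\rho_{\ell}$ of an inertia group at $v$ is trivial if $v\notin S$ and pro-$\ell$ if $v\in S$.
Then $G_{k'}\to\prod_{\ell}\rho_{\ell}(G_{k'})$ is surjective for some finite extension $k'/k$.

\item[{\rm (2)}] {\rm (Serre; see \cite[Th\'eor\`eme 3]{Win02})}
Let $A$ be an abelian variety over $k$.
There is an integer $c\ge1$ such that, for all $\ell$ and all $t\in\Z_{\ell}^{\times}$, some element of $G_k$ acts on $T_{\ell}A$ as the scalar $t^c$.

\item[{\rm (3)}] {\rm (Ribet \cite{Rib79}, together with Faltings' theorems; see \cite[Theorem 1]{Ber88})}
Let $H$ be of product type over $k$, and let $P\in H(k)$ generate a Zariski dense subgroup.
For almost all $\ell$, the group $G_{k(H[\ell])}$ acts transitively on $\{Q\in H(\Qb)\mid \ell Q=P\}$.
\end{itemize}
\end{theorem}

Let $G=A\times T$ be of product type over $k$, let $R\in G(k)$, and let $\rho_{\ell}$ be as in \eqref{rho}.
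Let $H$ be the identity component of the Zariski closure of $\Z R$.
For $t\in\Z_{\ell}$, denote by $w(t)$ the endomorphism of $T_{\ell}G=T_{\ell}A\oplus T_{\ell}T$
which is $t$ on the first summand and $t^2$ on the second.
It commutes with $G_k$ and preserves the Tate module of every connected subgroup of $G$.

\begin{proposition}
\label{image}
Every finite extension of $k$ is contained in a finite Galois extension $M/k$ with the following properties.
\begin{itemize}
\item[{\rm (1)}] There are open subgroups $U_{\ell}\subset\rho_{\ell}(G_M)$, equal to $\rho_{\ell}(G_M)$ for almost all $\ell$,
such that the image of $G_M$ in $\prod_{\ell}\rho_{\ell}(G_M)$ contains $\prod_{\ell}U_{\ell}$.
\item[{\rm (2)}] There is an integer $c\ge1$ such that, for all $\ell$ and all $t\in\Z_{\ell}^{\times}$,
some element of $\rho_{\ell}(G_M)$ has linear part $w(t^c)$.
\item[{\rm (3)}] For almost all $\ell$, the group $\rho_{\ell}(G_M)$ contains all translations by $T_{\ell}H$,
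and there is a point $o\in X_{\ell}(R)$ with $go-o\in T_{\ell}H$ for all $g\in G_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Outside a finite set $S$ of places, $G$ extends to the product of an abelian scheme and a torus, and $R$ extends to a section.
Hence $\rho_{\ell}$ is unramified at every $v\notin S$ with $v\nmid\ell$.
Pass to a finite extension over which $A$ is semistable and $T$ is split.
Inertia at $v\nmid\ell$ then acts unipotently on $T_{\ell}G$, so its image under $\rho_{\ell}$ is unipotent and hence pro-$\ell$.
Theorem \ref{known} (1) gives a further finite extension $k'$.
Let $M/k$ be any finite Galois extension containing $k'$ and the given extension.

(1) The image of $G_M$ is an open subgroup of $\prod_{\ell}\rho_{\ell}(G_{k'})$.
So it contains a product of open subgroups $U_{\ell}$, almost all equal to $\rho_{\ell}(G_{k'})$.
The inclusions $U_{\ell}\subset\rho_{\ell}(G_M)\subset\rho_{\ell}(G_{k'})$ give the assertion.

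(2) Apply Theorem \ref{known} (2) over $M$ to the product of $A$ and an elliptic curve.
By the Weil pairing, an element acting as $t^c$ on its Tate module acts as $t^{2c}$ on $\Z_{\ell}(1)$.
Since $T$ splits over $M$, this element acts as $w(t^c)$ on $T_{\ell}G$.

(3) Let $H'$ be the Zariski closure of $\Z R$ and $m=[H':H]$.
For $\ell\nmid m$, multiplication by $\ell$ is surjective on $H'(\Qb)$, and $H'[\ell^{\infty}]=H[\ell^{\infty}]$.
Choose $o=(o_n)\in X_{\ell}(R)$ with all $o_n\in H'(\Qb)$.
With $o$ as the origin, write $\rho_{\ell}(g)(x)=a(g)x+b(g)$.
Then $b(g)=go-o\in T_{\ell}H$ for all $g\in G_k$.

The point $mR$ generates a dense subgroup of $H$, and $mo_1\in H(\Qb)$ is one of its $\ell$-th division points.
By Theorem \ref{known} (3) over $M$, for almost all $\ell$
every class in $T_{\ell}H/\ell T_{\ell}H$ is represented by $b(g)$ for some $g\in G_M$ acting trivially on $H[\ell]$.
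Assume also that $\ell>2c+1$.
Choose $t\in\Z_{\ell}^{\times}$ with $t^{2c}\not\equiv1\pmod{\ell}$, and $h\in G_M$ with $a(h)=w(t^c)$.
Since $a(h)$ commutes with $a(g)$, the element $\rho_{\ell}(hgh^{-1}g^{-1})$ is the translation by
$$
(a(h)-1)b(g)-(a(g)-1)b(h)\equiv(w(t^c)-1)b(g)\pmod{\ell T_{\ell}H}.
$$
Here $w(t^c)-1$ is an automorphism of $T_{\ell}H$.
Thus the translations in $\rho_{\ell}(G_M)$ form a closed subgroup of $T_{\ell}H$ which surjects onto $T_{\ell}H/\ell T_{\ell}H$.
This subgroup is therefore $T_{\ell}H$.
\end{proof}

\subsection{Perturbation of an automorphism}

The following proposition is the inductive step of our construction.

\begin{proposition}
\label{key}
Let $G_1,G_2$ be of product type over a number field $k$, and let $R_1\in G_1(k)$ and $R_2\in G_2(k)$.
Let $\sigma\in G_k$ be such that $G_1(K_{\sigma})_{\tor}$ is finite and $R_1$ is divisible in $G_1(K_{\sigma})$.
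Then every neighborhood of $\sigma$ in $G_k$ contains an element $\tau$ such that
\begin{itemize}
\item[{\rm (a)}] $G_1(K_{\tau})_{\tor}$ and $G_2(K_{\tau})_{\tor}$ are finite, and
\item[{\rm (b)}] $R_1$ is divisible in $G_1(K_{\tau})$.
\end{itemize}
If no positive multiple of $R_2$ is the image of $R_1$ under a homomorphism $G_1\to G_2$ over $\Qb$, we can require in addition that
\begin{itemize}
\item[{\rm (c)}] $R_2$ is not divisible in $G_2(K_{\tau})$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Proposition \ref{image} to $G=G_1\times G_2$ and $R=(R_1,R_2)$,
taking $M$ so large that $\sigma G_M$ lies in the given neighborhood.
Note that $X_{\ell}(R)=X_{\ell}(R_1)\times X_{\ell}(R_2)$, and that $G_k$ acts on the two factors separately.
We shall choose $\gamma_{\ell}\in\rho_{\ell}(\sigma)U_{\ell}$ for every $\ell$.
By Proposition \ref{image} (1), there is then $\tau\in\sigma G_M$ with $\rho_{\ell}(\tau)=\gamma_{\ell}$ for all $\ell$.

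Write $a_{\ell}$ for the linear part of $\gamma_{\ell}$.
By Lemma \ref{cyclic}, conditions (a), (b) and (c) follow respectively from:
\begin{itemize}
\item[(a$'$)] $\det(a_{\ell}-1)$ is non-zero for all $\ell$ and is a unit for almost all $\ell$;
\item[(b$'$)] $\gamma_{\ell}$ has a fixed point in $X_{\ell}(R_1)$ for all $\ell$;
\item[(c$'$)] $\gamma_{\ell}$ has no fixed point in $X_{\ell}(R_2)$ for some $\ell$.
\end{itemize}
Let $r$ be the rank of $T_{\ell}G$. For $g\in G_k$ put
$$
f_{g,\ell}(t):=\det(g\,w(t)-1\mid T_{\ell}G)\in\Z_{\ell}[t].
$$
This polynomial has degree at most $2r$ and constant term $(-1)^r$.

{\bf Step 1.}
Consider the primes $\ell>2rc+1$ with $U_{\ell}=\rho_{\ell}(G_M)$. These are almost all primes.
The reduction of $f_{\sigma,\ell}(t^c)$ modulo $\ell$ is a non-zero polynomial of degree less than $\ell-1$.
So there is $t\in\Z_{\ell}^{\times}$ for which $f_{\sigma,\ell}(t^c)$ is a unit.
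Take $h\in U_{\ell}$ with linear part $w(t^c)$, and put $\gamma_{\ell}=\rho_{\ell}(\sigma)h$.
Then $a_{\ell}-1$ is an automorphism of $T_{\ell}G$.
In particular, $\gamma_{\ell}$ has a fixed point in $X_{\ell}(R)$.

{\bf Step 2.}
Let $\ell$ be one of the finitely many remaining primes.
Put $t=(1+\ell)^c$, and take $h\in\rho_{\ell}(G_M)$ with linear part $w(t)$.
As $\rho_{\ell}(G_M)$ is profinite, $h^{n!}$ tends to $1$.
By hypothesis and Lemma \ref{cyclic}, $\sigma$ has exactly one fixed point in $X_{\ell}(R_1)$.
Hence, for large $n$, we have $h^{n!}\in U_{\ell}$, and $\rho_{\ell}(\sigma)h^{n!}$ has a fixed point in $X_{\ell}(R_1)$ by Lemma \ref{top} (3).
The numbers $t^{n!}$ $(n\ge1)$ are distinct, so also $f_{\sigma,\ell}(t^{n!})\ne0$ for large $n$.
Put $\gamma_{\ell}=\rho_{\ell}(\sigma)h^{n!}$ for such an $n$.
Now (a$'$) and (b$'$) hold.

{\bf Step 3.}
Under the additional hypothesis, we obtain (c$'$) by changing $\gamma_{\ell}$ at one prime.
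Recall that $H$ is the identity component of the Zariski closure of $\Z R$.
Let $H_2$ be the identity component of $H\cap(0\times G_2)$, regarded as a subgroup of $G_2$.
We claim that $H_2\ne0$.
Otherwise the projection $p_1\colon H\to G_1$ has finite kernel, and there is $q\colon G_1\to H$ with $q\circ p_1=n$ for some $n\ge1$.
Choose $m\ge1$ with $mR\in H(k)$, and let $p_2\colon H\to G_2$ be the second projection.
Then $nmR_2=p_2(q(mR_1))$, contrary to the hypothesis.

By the Chebotarev density theorem, the coset $\sigma G_M$ contains a Frobenius element $\phi$ at a place $v$ of $k$ where $H_2$ has good reduction.
The characteristic polynomial of $\phi$ on $T_{\ell}H_2$ is a polynomial $P\in\Z[X]$ independent of $\ell$, as long as $v\nmid\ell$.
It is non-constant and $P(0)\ne0$.
The values of a non-constant integer polynomial have infinitely many prime divisors.
Hence there are infinitely many $\ell$ such that $P(y^{2c})=0$ for some $y\in\mathbb{F}_{\ell}^{\times}$.
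Fix such an $\ell$ which is prime to $v$, is among the primes of Step 1, and satisfies Proposition \ref{image} (3).

Thus $y^{2c}$ is an eigenvalue of $\phi$ on the $\ell$-torsion of the abelian part of $H_2$ or of its toric part.
Choose $t\in\Z_{\ell}^{\times}$ lifting $y^{-2}$ in the first case and $y^{-1}$ in the second.
There are infinitely many lifts, so we may also require $f_{\phi,\ell}(t^c)\ne0$.
Put $a=\phi\,w(t^c)\in\mathrm{GL}(T_{\ell}G)$.
Then $a-1$ is bijective on $V_{\ell}G$, but $a$ has the eigenvalue $1$ on $H_2[\ell]$.
We can therefore choose
$$
u\in T_{\ell}H_2\smallsetminus(a-1)T_{\ell}H_2 .
$$
The unique solution $z\in V_{\ell}G_2$ of $(a-1)z=u$ lies in $V_{\ell}H_2$, and $V_{\ell}H_2\cap T_{\ell}G_2=T_{\ell}H_2$.
It follows that $u\notin(a-1)T_{\ell}G_2$.

Take the point $o$ of Proposition \ref{image} (3) as the origin of $X_{\ell}(R)$.
By Proposition \ref{image} (2) and (3), the coset $\rho_{\ell}(\sigma)U_{\ell}=\rho_{\ell}(\phi G_M)$
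contains a map $x\mapsto ax+b$ with $b\in T_{\ell}H$.
Since $G_M$ is normal in $G_k$, this coset is stable under composition on the left with translations by $T_{\ell}H$.
As $(0,u)\in T_{\ell}H$, the coset contains
$$
x\mapsto ax+(0,u).
$$
We take this map as the new $\gamma_{\ell}$.
It fixes the origin of $X_{\ell}(R_1)$, it has no fixed point in $X_{\ell}(R_2)$, and $\det(a-1)\ne0$.
Hence (a$'$), (b$'$) and (c$'$) all hold.
\end{proof}

\section{Fields with prescribed divisible points}

\subsection{Realization of divisibility data}

\begin{proof}[Proof of Theorem \ref{B}]
Consider the triples $(k,G,R)$, where $k/F$ is finite, $G$ is of product type over $k$, and $R\in G(k)$.
Up to isomorphism over $k$, there are countably many.
List them as $(k_i,G_i,R_i)_{i\ge1}$, with each triple occurring infinitely often.

{\bf Step 1.}
We construct elements $\sigma_i\in G_F$ and finite Galois extensions $M_0\subset M_1\subset\cdots$ of $F$
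with $\sigma_i\in\sigma_{i-1}G_{M_{i-1}}$.
At the same time we construct varieties $B_i$ of product type with points $Q_i$, both defined over $M_i\cap K_{\sigma_i}$, such that
\begin{equation}
\label{inv}
Q_i\in D(B_i),\qquad B_i(K_{\sigma_i})_{\tor}\ \text{is finite},\qquad Q_i\in B_i(K_{\sigma_i})_{\dv}.
\end{equation}
Choose $\sigma_0$ and $M_0$ so that $\sigma_0G_{M_0}$ lies in the given open set, and put $B_0=0$ and $Q_0=0$.

Let $i\ge1$.
Choose a finite Galois extension $M/F$ containing $M_{i-1}$ and $k_i$, and put $k=M\cap K_{\sigma_{i-1}}$.
If $k_i\not\subset k$, put $M_i=M$ and $(\sigma_i,B_i,Q_i)=(\sigma_{i-1},B_{i-1},Q_{i-1})$.

If $k_i\subset k$, we call $i$ {\it active}.
In this case we apply Proposition \ref{key} over $k$ to $(B_{i-1},Q_{i-1})$, $(G_i,R_i)$ and the neighborhood $\sigma_{i-1}G_M$ of $\sigma_{i-1}$.
We take the resulting element as $\sigma_i$, distinguishing two cases.
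\begin{itemize}
\item[(i)] Suppose that $R_i\in D(G_i)$.
Let $m_i$ be the order of $G_i(K_{\sigma_i})_{\tor}$, and put
$$
B_i=B_{i-1}\times G_i,\qquad Q_i=(Q_{i-1},m_iR_i).
$$
Then \eqref{inv} holds by Lemma \ref{cyclic} (3).
\item[(ii)] Suppose that $R_i\notin D(G_i)$.
Every homomorphic image of $Q_{i-1}$ in $G_i$ lies in the saturated subgroup $D(G_i)$,
so none is a positive multiple of $R_i$.
We can therefore choose $\sigma_i$ so that $R_i$ is not divisible in $G_i(K_{\sigma_i})$.
Put $(B_i,Q_i)=(B_{i-1},Q_{i-1})$. Again \eqref{inv} holds.
\end{itemize}
By Lemma \ref{top} (1) and (2), we can choose $M_i\supset M$ so large that every $\tau\in\sigma_iG_{M_i}$ satisfies the following:
\begin{itemize}
\item[$(\ast)_i$] $G_i(K_{\tau})[\ell^{\infty}]$ is finite for all $\ell\le i$, and in case (ii) the point $R_i$ is not divisible in $G_i(K_{\tau})$.
\end{itemize}
Since $k\subset M_i\cap K_{\sigma_i}$, the pair $(B_i,Q_i)$ is defined over the required field.

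{\bf Step 2.}
The union of the $M_i$ is $\Qb$.
Hence the $\sigma_i$ converge to an element $\sigma$, which lies in every coset $\sigma_iG_{M_i}$.
Put $K=K_{\sigma}$.
We first prove (1) and (2) for $L=K$.

Let $G$ be of product type over $K$, and let $R\in G(K)$.
This pair descends to a finite extension of $F$ inside $K$.
So it is the base change of $(G_i,R_i)$, with $k_i\subset K$, for infinitely many $i$.
Each such $i$ is active, because $\sigma$ agrees with $\sigma_{i-1}$ on the field $M\supset k_i$ chosen at stage $i$.
The conditions $(\ast)_i$ show that $G(K)[\ell^{\infty}]$ is finite for all $\ell$.
They also show that $R$ is not divisible in $G(K)$ if $R\notin D(G)$.
Since $D(G)$ contains the torsion points, we obtain
$$
G(K)_{\tor}+G(K)_{\dv}\subset G(K)\cap D(G).
$$
Suppose instead that $R\in D(G)$, and fix one such index $i$.
For every $j\ge i$ the point $m_iR_i$ is a component of $Q_j$, so it is divisible in $G_i(K_{\sigma_j})$.
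By Lemma \ref{top} (1), $m_iR$ is divisible in $G(K)$.
Lemma \ref{group} now gives the opposite inclusion and shows that the sum is direct.

{\bf Step 3.}
Let $L/K$ be finite and let $G$ be of product type over $L$.
The Weil restriction $G'=\mathrm{Res}_{L/K}G$ is of product type, and $G'(K)=G(L)$.
Over $\Qb$ it becomes $\prod_g{}^gG$, where $g$ runs through representatives of $G_K/G_L$,
and a point $R\in G(L)$ becomes $(gR)_g$.
Since $G_K\subset G_F$, Definition \ref{datum} shows that this tuple lies in $D(G')$ if and only if $R\in D(G)$.
So (1) and (2) for $G$ follow from Step 2 applied to $G'$.

Finally, (1) for $\Gm$ shows that $K(\mu_{\ell^{\infty}})/K$ is infinite for every $\ell$.
Thus every Sylow subgroup of the procyclic group $G_K$ is infinite, and $G_K\simeq\hat{\Z}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $D$ be the datum generated by all points of all varieties whose class lies in $\mathcal{S}$.
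In case (1) there is no non-zero homomorphism from such a variety to $G$, so $D(G)=G(\Qb)_{\tor}$.
In case (2), $G_{\Qb}$ is a quotient of a product of such varieties, so $D(G)=G(\Qb)$.
Now apply Theorem \ref{B}.
\end{proof}

\begin{remark}
Fix $g\ge1$, and let $\mathcal{S}$ consist of the classes of simple abelian varieties of dimension greater than $g$.
These varieties have points of infinite order over $\Qb$, so the resulting field is not AVKF.
Yet over its finite extensions no torus, and no abelian variety of dimension at most $g$, has a non-zero divisible point.
Hence Kummer-faithfulness cannot be tested in bounded dimension.
\end{remark}

\subsection{Examples of AVKF fields that are not TKND}

Theorem \ref{A} is the case $F=\Q$, $\Gamma=\Qb^{\times}$ of the following statement.

\begin{corollary}
\label{units}
Let $F$ be a number field and $\Gamma$ a $G_F$-stable saturated subgroup of $\Qb^{\times}$.
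There is an AVKF algebraic extension $K/F$ with $G_K\simeq\hat{\Z}$ such that
$$
\mu(L)\times(L^{\times})_{\dv}=L^{\times}\cap\Gamma
$$
for every finite extension $L/K$.
If $\Gamma=\Qb^{\times}$, then every such $L$ is generated over $\Q$ by $(L^{\times})_{\dv}$.
\end{corollary}

\begin{proof}
Let $D$ be generated by the pairs $(\Gm,\alpha)$ with $\alpha\in\Gamma$.
Then $D(\Gm)=\Gamma$, and $D(A)=A(\Qb)_{\tor}$ for every abelian variety $A$.
The first assertion follows from Theorem \ref{B}.

Assume that $\Gamma=\Qb^{\times}$, and put $E=\Q((L^{\times})_{\dv})$.
Every element of $L$ has a positive power in $E$.
By a lemma of Kaplansky \cite{Kap51} this forces $L=E$; in our case the proof is as follows.
Suppose that $x\in L$ and $g\in G_E$ satisfy $gx\ne x$.
Then the numbers $(gx+n)/(x+n)$ with $n\in\Z$ are pairwise distinct roots of unity.
They all lie in the number field $\Q(x,gx)$, which is impossible.
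\end{proof}

We conclude by showing that no such example is Galois over a number field.

\begin{proposition}
\label{galois}
Let $K\ne\Qb$ be a Galois extension of a number field $F$. Then $K$ is TKND.
\end{proposition}

\begin{proof}
Put $K'=K(\mu_{\infty})$, and let $\alpha$ be divisible in the multiplicative group of a finite extension of $K$.
We show that $K'(\alpha)/K'$ is abelian.
Choose a finite Galois extension $M/F$ such that $\alpha\in M$ and $\alpha$ is divisible in $L^{\times}$, where $L=K'M$.
Then $\Gal(L/K')$ is a finite normal subgroup of $\Gal(L/F)$.
So each $\tau\in\Gal(L/K')$ commutes with an open subgroup $W$ of $\Gal(L/M(\mu_{\infty}))$.
The fixed field of $W$ is $M'(\mu_{\infty})$ for some finite extension $M'/M$.

Put $\beta=\tau\alpha/\alpha\in M$.
For a prime $\ell$, take $y\in L$ with $y^{\ell}=\alpha$.
For $g\in W$ we have $gy=\zeta y$ with $\zeta\in\mu_{\ell}$, and hence $g\tau y=\tau gy=\zeta\tau y$.
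Thus $\tau y/y$ is an $\ell$-th root of $\beta$ in $M'(\mu_{\infty})$, so $M'(\mu_{\ell},\beta^{1/\ell})/M'$ is abelian.
If $\beta$ had infinite order, this extension would be non-abelian for almost all $\ell$, by Theorem \ref{known} (3) for $\Gm$.
So $\tau\alpha/\alpha$ is a root of unity for every $\tau$.
Taking the norm to $K'$, we see that a positive power of $\alpha$ lies in $K'$.
Hence $K'(\alpha)/K'$ is abelian.

It follows that $K_{\dv}\subset (K')^{\mathrm{ab}}$.
If $K$ were not TKND, the Artin--Schreier theorem would give $(K')^{\mathrm{ab}}=\Qb$, since $\sqrt{-1}\in K'$.
Then $G_K$ would be a non-trivial solvable closed normal subgroup of $G_F$.
The absolute Galois group of a Hilbertian field has no such subgroup \cite[Proposition 16.11.6]{FJ08}.
\end{proof}

\begin{thebibliography}{HMT20}

\bibitem[Asa26]{Asa26}
T.~Asayama, {\it Kummer-faithful fields with finitely generated absolute Galois group}, arXiv:2601.10298.

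\bibitem[Ber88]{Ber88}
D.~Bertrand, {\it Galois representations and transcendental numbers},
New advances in transcendence theory (Durham, 1986), Cambridge Univ.\ Press, 1988, 37--55.

\bibitem[FJ08]{FJ08}
M.~Fried and M.~Jarden, {\it Field arithmetic}, third edition, Springer, 2008.

\bibitem[Hos17]{Hos17}
Y.~Hoshi, {\it On the Grothendieck conjecture for affine hyperbolic curves over Kummer-faithful fields},
Kyushu J.\ Math.\ {\bf 71} (2017), 1--29.

\bibitem[HMT20]{HMT20}
Y.~Hoshi, S.~Mochizuki and S.~Tsujimura,
{\it Combinatorial construction of the absolute Galois group of the field of rational numbers}, RIMS preprint, 2020.

\bibitem[JP22]{JP22}
M.~Jarden and S.~Petersen, {\it The section conjecture over large algebraic extensions of finitely generated fields},
Math.\ Nachr.\ {\bf 295} (2022).

\bibitem[Kap51]{Kap51}
I.~Kaplansky, {\it A theorem on division rings}, Canad.\ J.\ Math.\ {\bf 3} (1951), 290--292.

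\bibitem[Moc15]{Moc15}
S.~Mochizuki, {\it Topics in absolute anabelian geometry III: global reconstruction algorithms},
J.\ Math.\ Sci.\ Univ.\ Tokyo {\bf 22} (2015), 939--1156.

\bibitem[MO25]{MO25}
T.~Murotani and Y.~Ozeki,
{\it Some Kummer extensions over maximal cyclotomic fields, a finiteness theorem of Ribet and TKND-AVKF fields}, preprint, 2025.

\bibitem[Oze25]{Oze25}
Y.~Ozeki, {\it Kummer-faithfulness over $p$-adic fields}, arXiv preprint, 2025.

\bibitem[OT22]{OT22}
Y.~Ozeki and Y.~Taguchi, {\it A note on highly Kummer-faithful fields}, Kodai Math.\ J.\ {\bf 45} (2022), 49--64.

\bibitem[Rib79]{Rib79}
K.~Ribet, {\it Kummer theory on extensions of abelian varieties by tori}, Duke Math.\ J.\ {\bf 46} (1979), 745--761.

\bibitem[Ser13]{Ser13}
J.-P.~Serre, {\it Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques},
Comment.\ Math.\ Helv.\ {\bf 88} (2013), 541--554.

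\bibitem[Tsu22]{Tsu22}
S.~Tsujimura, {\it Construction of non-$\times\mu$-indivisible TKND-AVKF-fields}, Kodai Math.\ J.\ {\bf 45} (2022), no.~1.

\bibitem[Win02]{Win02}
J.-P.~Wintenberger, {\it D\'emonstration d'une conjecture de Lang dans des cas particuliers},
J.\ Reine Angew.\ Math.\ {\bf 553} (2002), 1--16.

\bibitem[Zyw16]{Zyw16}
D.~Zywina, {\it Abelian varieties over large algebraic fields with infinite torsion}, Israel J.\ Math.\ {\bf 211} (2016), 493--508.

\end{thebibliography}

\end{document}
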